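\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
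\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fV}{\mathfrak V}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{A Mirror Theorem for Logarithmic Wall Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the wall structure defined by rational curves with maximal tangency at a corner of an anticanonical divisor with ample components, in any dimension and for any number of components. Wall-crossing from one facet of the corner to another is the ratio of two hypergeometric mirror maps, and this determines every wall. The main step is an exact correction to the normal crossings local/logarithmic correspondence: a local invariant is a sum of products of logarithmic invariants, weighted by spanning trees.
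\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold and let $D=D_1+\dots+D_r$ be a simple normal crossings anticanonical divisor. Rational curves which meet $D$ only once are the input for the canonical wall structure of Gross and Siebert \cite{GS22}. When $D$ is smooth their virtual counts are local invariants \cite{Gat03,vGGR19}, and so they are computed by hypergeometric series. Tseng and You \cite{TY20} conjectured the same correspondence for curves with maximal tangency at the \emph{corner} $Z=D_1\cap\dots\cap D_r$, but the normal crossings conjectures are false \cite{NR22}. Cobos Rabano, Manolache and Shafi \cite{CMS24} proved that the corner correspondence does hold for quasimaps. They proposed that mirror maps might account for part of its failure for stable maps.

\subsection{Results}

We show that mirror maps account for this failure exactly, and we use them to compute the logarithmic invariants. Suppose that $r\geq2$ and $Z\neq\emptyset$, and fix a very general point $z\in Z$. For a curve class $\beta$ put
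\[
u(\beta)=(D_1\cdot\beta,\dots,D_r\cdot\beta),\qquad m_\beta=q^\beta x^{u(\beta)}\in\QQ[x_1^{\pm1},\dots,x_r^{\pm1}][[\mathrm{NE}(X)]].
\]
Consider genus zero logarithmic maps with a single marking, which is sent to $z$. Their invariants form a wall structure $\fD$ in the cone $\sigma=\RR^r_{\geq0}$ (Definition~\ref{def:walls}). A general path $\gamma$ in the interior of $\sigma$ gives an automorphism $\theta_\gamma$ of the above ring. When $r=\dim X$ this is the construction of \cite{GS22} in the maximal cone belonging to $z$.

On the absolute side we need only the quantum period of $X$. Writing $u=u(\beta)$, set
\[
F_\beta=u_1!\cdots u_r!\,\big\langle\psi^{u_1+\dots+u_r-2}\,\pt\big\rangle^X_{0,1,\beta}.
\]
If the $D_i$ are ample, let $\Phi_i$ be the automorphism which fixes $q$ and the $x_l$ with $l\neq i$, and satisfies
\begin{equation}\label{eq:Phi}
\Phi_i(x_i)=x_i\exp\Big(\sum_{\beta\neq0}\frac{F_\beta}{D_i\cdot\beta}\,m_\beta\Big).
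\end{equation}
Up to the sign of $x_i$, this is the hypergeometric mirror map for the canonical bundle of $\bigcap_{l\neq i}D_l$.

\begin{maintheorem}[Theorem~\ref{thm:mirror}]\label{thmA}
Suppose that the components of $D$ are ample. Then $\fD$ is consistent, and every general path $\gamma$ from the facet $\{y_i=0\}$ of $\sigma$ to the facet $\{y_j=0\}$ satisfies
\[
\theta_\gamma=\Phi_j^{-1}\circ\Phi_i .
\]
These properties determine $\fD$. Factorising $\Phi_j^{-1}\circ\Phi_i$ by slopes gives the initial walls, supported on $\cone(u(\beta),e_l:l\neq i,j)$, and all other walls arise from these by scattering.
\end{maintheorem}

No toric model or toric degeneration of $X$ is assumed, and $Z$ may have any dimension. For projective space we obtain a closed formula (Corollary~\ref{cor:Pn}).

Theorem~\ref{thmA} rests on a corrected local/logarithmic correspondence. For $r=2$ let $N_\beta$ be the logarithmic invariant with maximal tangency to both components at $z$, and let
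\[
S_\beta=(-1)^{D\cdot\beta}\,\langle\pt\rangle_{0,1,\beta}^{\cO(-D_1)\oplus\cO(-D_2)}.
\]
The corner conjecture predicts $N_\beta=S_\beta$. For vectors $u_j=(a_j,b_j)$ with positive entries define
\begin{equation}\label{eq:trees}
\mathsf T(u_1,\dots,u_k)=\sum_{\Gamma}\ \prod_{\{j,l\}\in E(\Gamma)}\min(a_jb_l,\,a_lb_j),
\end{equation}
where $\Gamma$ runs over the trees with vertex set $\{1,\dots,k\}$.

\begin{maintheorem}[Theorem~\ref{thm:trees}]\label{thmB}
Suppose that $D=D_1+D_2$ has nef components. Then
\[
S_\beta=\sum_{k\geq1}\frac1{k!}\sum_{\beta_1+\dots+\beta_k=\beta}\mathsf T\big(u(\beta_1),\dots,u(\beta_k)\big)\,N_{\beta_1}\cdots N_{\beta_k},
\]
where all curve classes have positive degree on both components.
\end{maintheorem}

The term $k=1$ is the conjectured one. An equivalent statement is that the local potential $\sum S_\beta m_\beta$ is the generating function of the symplectomorphism $\theta_\gamma$, while the logarithmic invariants are the Hamiltonians of its factors (Proposition~\ref{prop:factor}).

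\subsection{Motivation}

Genus zero logarithmic invariants of a normal crossings pair are determined in principle by the absolute theories of its strata \cite{BNR22}, but explicit answers are scarce. The canonical wall structure can be computed for blow-ups of toric varieties \cite{GPS10,AG22}. For surfaces with smooth boundary, \cite{GRZ24} identifies a theta function with a mirror map. For surfaces with nef components, \cite{BBvG20} proves the correspondence with separate tangency points and an interior point condition. Mandel \cite{Man19} and Johnston \cite{Joh25,Joh26} recover the quantum period from theta functions. Theorem~\ref{thmA} goes in the opposite direction, from the period to the walls.

The closest earlier formula that we know is due to Mikhalkin and Siegel \cite{MS23}. It determines the counts of curves with an ellipsoidal end recursively from the same descendants. Those counts are symplectic, and involve no global divisor.

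Local invariants also agree with maximal contact invariants of multi-root stacks \cite{BNTY21}. Our results therefore describe the difference between the orbifold and logarithmic theories at a corner of a log Calabi--Yau pair.

\subsection{The role of rational tails}

Nabijou and Ranganathan \cite{NR22} traced the failure of the correspondence to \emph{combs}, in which several rational tails are joined by a contracted curve. Since $Z$ is Calabi--Yau, these are the only degenerate curves which contribute at $z$. We localise the local class on them by means of a logarithmic connection. The coefficient of each comb is then the local degree of an explicit map, and we compute it by a degeneration. To prove consistency when $r\geq3$ we combine the displacement rule of \cite{FS97} with the perturbation method of \cite{GPS10}.

\subsection{Future directions}

We treat only genus zero and one marking, constrained to a very general point. For $r\geq3$ we do not treat components which are merely nef, where walls may lie in the facets of $\sigma$. Theorem~\ref{thmB} also resembles the classical limit of a normal ordering identity in a quantum torus. This suggests a higher genus version for surfaces, which we have not proved.

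\section{Stable maps through a corner}

In this section we describe the curves through $z$ which can contribute to either theory. We work over $\CC$, with the rational Chow groups of \cite{Kre99}.

\begin{assumption}\label{ass}
The variety $X$ is a Fano manifold, $D=D_1+\dots+D_r\in|-K_X|$ has simple normal crossings, $r\geq2$, and $Z=\bigcap D_i$ is non-empty. Either all $D_i$ are ample, or $r=2$ and both are nef. The point $z$ is very general in a component of $Z$.
\end{assumption}

\begin{lemma}\label{lem:general}
Let $f\colon\PP^1\to X$ be non-constant with $f(\infty)=z$. Then $f$ does not factor through $Z$. If it factors through $Z_i=\bigcap_{l\neq i}D_l$, then $f^{-1}(Z)\neq\{\infty\}$.
\end{lemma}

\begin{proof}
By adjunction $K_Z$ and $K_{Z_i}+Z$ are trivial. In particular no component of $Z$ is uniruled, which gives the first claim.

Suppose that the second claim fails for very general $z$. Then there is a family $f\colon\PP^1\times B\to Z_i$ with $f^{-1}(Z)=\infty\times B$, such that $\infty\times B\to Z$ is \'etale. The closure of its image strictly contains a component of $Z$, so $f$ is generically finite. The logarithmic volume form of $(Z_i,Z)$ then pulls back to a non-zero section of $K_{\PP^1\times B}(\infty\times B)$. This is impossible, since that bundle has degree $-1$ on the fibres.
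\end{proof}

\subsection{The universal stack}

Fix $u\in\ZZ^r_{>0}$. Let $\fP_u$ be the stack of genus zero prestable curves $(C,p)$ with line bundles $L_1,\dots,L_r$ of total degree $u$, trivialised at $p$. We require that all degrees on components are non-negative, and that a component of degree $0\in\ZZ^r$ has at least three special points. This stack is of finite type and \'etale over $\mathfrak M_{0,1}$, so it is smooth of dimension $-2$. Let $\fV_u$ be the total space of the vector bundle $\bigoplus_i\pi_*L_i(-p)$, with universal sections $s_i$.

Put $M_z(\beta)=\ev^{-1}(z)\subset\Mbar_{0,1}(X,\beta)$, and trivialise each $\cO(D_i)|_z$. Pulling back the equations of the $D_i$ gives a morphism
\[
\mathsf v\colon M_z(\beta)\to\fV_{u(\beta)}.
\]
The morphism $X\to[\mathbb A^r/\Gm^r]$ is smooth with relative tangent bundle $T^{\log}_X$. Hence $\mathsf v$ has the perfect obstruction theory $(\mathbf R\pi_*f^*T_X^{\log}(-p))^\vee$, which has rank zero. The virtual pullback $\mathsf v^!$ of \cite{Man12} therefore preserves dimension. It commutes with finite pushforward and with localised Chern classes, and $\mathsf v^![\fV_u]=[M_z(\beta)]^{\vir}$.

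\subsection{Flat sections and combs}

Each $L_i$ has a unique relative connection
\[
\nabla\colon L_i\to L_i\otimes\omega_C(p).
\]
To construct it, write $L_i=\cO(H)$ locally on the base, with $H$ a sum of sections avoiding $p$ and the nodes. Take $\nabla=d+\eta$, where $\eta$ has simple poles only along $H$ and $p$, and its residues along $H$ are the multiplicities of $H$. Uniqueness holds because $H^0(\omega_C(p))=0$. Since $s_i(p)=0$, the derivative $\nabla s_i$ is a section of
\begin{equation}\label{eq:serre}
\pi_*(L_i\otimes\omega)=(R^1\pi_*L_i^\vee)^\vee,
\end{equation}
which is a vector bundle of rank $u_i-1$.

Root the dual graph at $p$. On a component $C_v$ choose a coordinate $t$ whose pole is the special point towards $p$. At any other node $t_e$ of $C_v$, the residue of $\eta$ is the total degree $d_e$ of $L_i$ beyond that node. A flat section on $C_v$ is thus a multiple of
\[
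\prod_{h\in H\cap C_v}(t-h)^{-1}\prod_e(t-t_e)^{-d_e}.
\]
Consequently:
\begin{equation}\label{eq:flat}
\parbox{0.85\textwidth}{if $\nabla s_i=0$ and $s_i|_{C_v}\neq0$, then $L_i$ has degree zero beyond $C_v$, and $s_i|_{C_v}$ can vanish only at the special point towards $p$.}
\end{equation}

Let $\overline\fN_u\subset\fV_u$ be the locus where all $\nabla s_i$ vanish. Let $\fN_u\subset\overline\fN_u$ be the open substack where each component of non-zero degree has degree in $\ZZ^r_{>0}$ and carries at least two non-zero $s_i$. By \eqref{eq:flat} and stability, a curve in $\fN_u$ is either smooth or a \emph{comb}. A comb is a stable curve of degree zero containing $p$, called the core, with $k\geq2$ smooth tails attached.

\begin{lemma}\label{lem:comb}
We have $\mathsf v^{-1}(\overline\fN_u)=\mathsf v^{-1}(\fN_u)$.
\end{lemma}

\begin{proof}
Take a stable map with all $s_i$ flat. Let $C_v$ be a non-contracted component which is joined to $p$ through contracted components only. By \eqref{eq:flat} and Lemma~\ref{lem:general}, at least two $s_i$ are non-zero on $C_v$. They vanish at a point, so their degrees on $C_v$ are positive, and their degrees beyond $C_v$ are zero. By Assumption~\ref{ass}, all degrees on $C_v$ are then positive and there is no non-contracted component beyond it. So every non-contracted component is of this kind.
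\end{proof}

In particular $\mathsf v^{-1}(\fN_u)$ is proper. For $\alpha\in A_*(\fN_u)$ and $u(\beta)=u$ we put $\langle\alpha\rangle_\beta=\deg\mathsf v^!\alpha$. This vanishes unless $\alpha$ has dimension zero. For $u=u_1+\dots+u_k$, attaching curves to a core gives a finite morphism
\[
\gl\colon\Mbar_{0,k+1}\times\prod_j\fN_{u_j}\to\fN_u .
\]

\begin{lemma}\label{lem:split}
For classes $\alpha_0$ on $\Mbar_{0,k+1}$ and $\alpha_j$ on $\fN_{u_j}$ we have
\[
\big\langle\gl_*(\alpha_0\times\alpha_1\times\dots\times\alpha_k)\big\rangle_\beta=\deg\alpha_0\sum_{\substack{\beta_1+\dots+\beta_k=\beta\\u(\beta_j)=u_j}}\ \prod_j\langle\alpha_j\rangle_{\beta_j}.
\]
\end{lemma}

\begin{proof}
The core is contracted to $z$. So the base change of $\mathsf v$ along $\gl$ is the union, over the $\beta_j$, of the products of the morphisms $\mathsf v$ for the $M_z(\beta_j)$. On the core $f^*T^{\log}_X(-p)$ has no cohomology. Hence the obstruction theory is the direct sum of those of the factors.
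\end{proof}

\subsection{Coordinates}\label{sec:coords}

Fix $u=u_1+\dots+u_k$ with $k\geq2$ and $u_j=(u_{1j},\dots,u_{rj})\in\ZZ^r_{>0}$. Write $[k]=\{1,\dots,k\}$. A subscript $S\subset[k]$ will indicate the sum over $j\in S$.

Label the markings of $\Mbar_{0,2k+1}$ by $p$ and the pairs $t_j,t_j'$. For $\emptyset\neq S\subsetneq[k]$, let $\Delta_S$ be the boundary divisor which separates the pairs in $S$ from the other markings. Let $Y$ be the complement of all the remaining boundary divisors. It contains
\[
Y_0=\bigcap_j\Delta_{\{j\}}\cong\Mbar_{0,k+1}.
\]
The bundles $L_i=\cO(\sum_ju_{ij}t_j)$ define a smooth morphism $Y\to\fP_u$. Every comb with tails of degrees $u_1,\dots,u_k$ appears over $Y_0$.

On a smooth curve choose a coordinate $t$ with $p=\infty$, and put $\varepsilon_j=t_j'-t_j$. Define $\kappa_{ij}$ by
\[
s_i=\kappa_{ij}\Big(\frac{\varepsilon_j}{t-t_j}\Big)^{u_{ij}}+\text{terms of lower pole order at }t_j .
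\]
Over $Y$ the points $t_j$ and $t'_j$ always share a component, so the $\kappa_{ij}$ extend to surjections $\kappa_i\colon\pi_*L_i(-p)\to\cO_Y^k$. Finally put
\[
\rho_{ij}=\varepsilon_j^{u_{ij}}\prod_{l\neq j}(t_j-t_l)^{u_{il}}.
\]

\begin{lemma}\label{lem:R}
Let $E_i=\ker\kappa_i$. Then $\nabla$ embeds $E_i$ as a subbundle of $\pi_*(L_i\otimes\omega)$, with quotient $\cO_Y^{k-1}$. Hence $\nabla$ induces a map $R_i\colon\cO_Y^k\to\cO_Y^{k-1}$, and $\kappa_i$ identifies the scheme of flat sections with $\{R_i(\kappa_i)=0\}$.

On a smooth curve, $R_i(\kappa_i)$ is the image of $(\kappa_{ij}\varepsilon_j^{u_{ij}})_j$ under a linear surjection depending only on $t_1,\dots,t_k$. It vanishes exactly when
\begin{equation}\label{eq:c}
\kappa_{i1}\rho_{i1}=\dots=\kappa_{ik}\rho_{ik}.
\end{equation}
The common value $c_i$ is the coefficient of $t^{-u_i}$ in $s_i$ at $p$.
\end{lemma}

\begin{proof}
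If a section of $E_i$ has a pole of order $m$ at $t_j$, then $1\leq m<u_{ij}$, so its derivative has a pole of order exactly $m+1$. A section without poles is zero. Therefore
\[
(\nabla,\mathrm{incl})\colon E_i\oplus\pi_*\omega\big({\textstyle\sum_j} t_j\big)\to\pi_*(L_i\otimes\omega)
\]
is injective on fibres. The ranks agree, and the second summand is trivialised by residues. This proves the first part. On a smooth curve $\nabla$ does not involve the $t'_j$, and the flat sections are $c_i\prod_j(t-t_j)^{-u_{ij}}$. The second part follows.
\end{proof}

For a point of $Y_0$, let $\cT$ be the set of those $S$ for which $\Delta_S$ passes through the point. By a \emph{chart} we mean a small analytic neighbourhood of it meeting no other $\Delta_S$, with local equations $w_S$ for $S\in\cT$. We write $w_j=w_{\{j\}}$. If $t$ restricts to a coordinate on the component containing $p$, then
\begin{equation}\label{eq:monomial}
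\rho_{ij}=\mathrm{unit}\cdot\prod_{j\in S\in\cT}w_S^{u_{iS}}.
\end{equation}
Indeed, up to units, $\varepsilon_j=\prod_{S\ni j}w_S$ and $t_j-t_l=\prod_{S\ni j,l}w_S$.

\section{Logarithmic maps and walls}\label{sec:walls}

In this section we define $\fD$. We use the following facts from \cite{AC14,GS13,AW18}. The stack of basic logarithmic maps to $[\mathbb A^r/\Gm^r]$ with given contact orders is logarithmically smooth. Forgetting the logarithmic structure is finite and representable. The space of logarithmic maps to $(X,D)$ is obtained from this stack by base change, and its virtual class by virtual pullback.

Take genus zero and one marking of contact order $u$, trivialise the $L_i$ at $p$, and restrict to the part over $\fN_u$. Call the result $\fL_u$. By the facts above, $\fL_u$ is the normalisation of the closure in $\fN_u$ of the locus where $C$ is smooth and all $s_i$ are non-zero. It has dimension $r-2$. By Lemma~\ref{lem:comb}, $\mathsf v^![\fL_u]$ is the virtual class of logarithmic maps through $z$.

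In a chart, absorb the units of \eqref{eq:monomial} into the $\kappa_{ij}$. By \eqref{eq:c}, $\fL_u$ is then locally the product of a smooth variety with the toric variety whose torus has coordinates $(w_S,c_i)$ and whose cone is
\begin{equation}\label{eq:cone}
\Big\{(\ell,h)\in\RR_{\geq0}^{\cT}\times\RR^r\ :\ h-\sum_{S\ni j}\ell_Su_S\in\sigma\text{ for all }j\Big\}.
\end{equation}
Over smooth curves the cone is $\sigma$ itself.

The strata of $\fL_u$ are indexed by \emph{types} $\tau$. A type is a rooted tree whose leaves carry a degree in $\ZZ^r_{>0}$ and a face of $\sigma$ of codimension at least two. The other vertices have degree zero and at least two children. We identify $\tau$ with its cone of tropical maps. A point of this cone places each leaf in its face, and goes from a child to its parent by $\ell_eu_e$. Here $\ell_e\geq0$, and $u_e$ is the total degree beyond the edge $e$. We only consider types which occur as faces of the cones above.

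Let $\tau_\ZZ$ be the lattice of $\tau$, and let $h\colon\tau\to\sigma$ be the position of the root. The closed stratum $V(\tau)$ has dimension $r-2-\dim\tau$. We suppress pushforward to $\fN_u$ from the notation.

\begin{definition}\label{def:walls}
Let $\tau$ be a type of degree $u=u(\beta)$ and dimension $r-2$. Put
\[
N_{\tau,\beta}=\langle[V(\tau)]\rangle_\beta,\qquad n_\tau=\pm\det\big(h(g_1),\dots,h(g_{r-2}),u,\,\cdot\,\big),
\]
where the $g_l$ are a basis of $\tau_\ZZ$. If $n_\tau\neq0$ we call $h(\tau)+\RR_{\geq0}u$ a \emph{wall} of class $\beta$. The wall structure $\fD$ is the collection of all walls. A path crossing a wall acts by
\[
\exp\big(N_{\tau,\beta}\,m_\beta\,\partial_{n_\tau}\big),\qquad\text{where }\partial_nx^v=\langle n,v\rangle x^v,
\]
and the sign of $n_\tau$ is chosen to be positive on the direction of travel. The automorphism $\theta_\gamma$ is the composite of these, with the first crossing on the right. We call $\fD$ \emph{consistent} if $\theta_\gamma=\mathrm{id}$ for all general loops in the interior of $\sigma$.
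\end{definition}

Everything is understood order by order in $D\cdot\beta$, so that only finitely many walls occur at a time. We identify two wall structures if they give the same crossing automorphisms at general points.

Let $\tau^{ij}$ be the type with a single vertex, lying in $\cone(e_l:l\neq i,j)$. Its walls are the \emph{initial walls}, and we write $N^{ij}_\beta=N_{\tau^{ij},\beta}$. For every other wall, $h(\tau)$ meets the interior of $\sigma$. If $r=2$ then all walls are initial and $N^{12}_\beta=N_\beta$.

\section{The local/logarithmic correspondence}

In this section we express local invariants in terms of the initial walls. By symmetry we take $(i,j)=(1,2)$. We write $a,b$ for the first two entries of a degree $u$, and apply \eqref{eq:trees} to these entries.

Let $\fV'_u\subset\fV_u$ be the locus $s_3=\dots=s_r=0$, which has dimension $a+b-2$. Put $\fN'_u=\fN_u\cap\fV'_u$. The section $(\nabla s_1,\nabla s_2)$ on $\fV'_u$ has a localised Euler class, and we restrict it to $\nu_u\in A_0(\fN'_u)$. By Lemma~\ref{lem:comb},
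\begin{equation}\label{eq:S}
S^{12}_\beta:=\langle\nu_u\rangle_\beta=\int_{[M_z(\beta)]^{\vir}}\ \prod_{i\leq2}e\big(\pi_*(L_i\otimes\omega)\big)\prod_{i\geq3}e\big(\pi_*L_i(-p)\big).
\end{equation}
For $r=2$ this equals $S_\beta$, by \eqref{eq:serre}.

\begin{theorem}\label{thm:trees}
Under Assumption~\ref{ass},
\[
S^{12}_\beta=\sum_{k\geq1}\frac1{k!}\sum_{\beta_1+\dots+\beta_k=\beta}\mathsf T\big(u(\beta_1),\dots,u(\beta_k)\big)\prod_jN^{12}_{\beta_j},
\]
where all classes have degree in $\ZZ^r_{>0}$.
\end{theorem}

The proof occupies the rest of this section, and has three steps.
\begin{enumerate}
\item Lemma~\ref{lem:generate} writes $\nu_u$ as a combination of comb classes.
\item Lemma~\ref{lem:test} identifies each coefficient with a local degree on $Y$.
\item Proposition~\ref{prop:degree} computes that degree.
\end{enumerate}

\subsection{Decomposition}

Let $[u]\in A_0(\fN'_u)$ be the class of the closure of the locus of smooth curves. It is the pushforward of $[V(\tau^{12})]$. For $k\geq2$ put
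\[
[u_1,\dots,u_k]=\gl_*\big([\pt]\times[u_1]\times\dots\times[u_k]\big).
\]

\begin{lemma}\label{lem:generate}
There are symmetric coefficients $C(u_1,\dots,u_k)\in\QQ$, with $C(u)=1$, such that
\[
\nu_u=\sum_{k\geq1}\frac1{k!}\sum_{u_1+\dots+u_k=u}C(u_1,\dots,u_k)\,[u_1,\dots,u_k].
\]
\end{lemma}

\begin{proof}
Stratify $\fN'_u$ by dual graphs with degrees. The stratum of smooth curves is $[\Gm^2/\mathrm{Aff}]$, where $\mathrm{Aff}=\operatorname{Aut}(\PP^1,\infty)$ and the coordinates are the leading coefficients $c_1,c_2$. It has dimension zero. Any other stratum has a finite \'etale cover by a product of $k$ such stacks with a stratum of $\Mbar_{0,k+1}$.

This product is the quotient of an open subset of a representation by $\mathrm{Aff}^k$. Its Chow ring is therefore generated by the cotangent classes of the $k$ tails. These classes vanish, because $c_1$ trivialises a positive power of each cotangent line. So the Chow groups of each stratum are spanned by its fundamental class.

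By excision, $A_0(\fN'_u)$ is spanned by the closures of the zero-dimensional strata. These are the strata of smooth curves and of combs with trivalent core. Their classes are multiples of the $[u_1,\dots,u_k]$. Finally, $\nabla$ is surjective on smooth curves, so $C(u)=1$.
\end{proof}

\subsection{A test family}

Fix $u_1,\dots,u_k$ with $k\geq2$, ordered so that
\[
b_1/a_1\leq\dots\leq b_k/a_k .
\]
Cover $Y_0$ by finitely many charts in which $|w_S|\leq1$ and the units in \eqref{eq:monomial} are bounded above and below. Let $U$ be their union. In a given chart, call $j$ and $l$ \emph{siblings} if they belong to the same non-singleton members of $\cT$.

\begin{lemma}\label{lem:estimate}
For all small $\delta>0$ the following holds in each chart. If $j<l$ are siblings, $w_jw_l\neq0$ and $|\rho_{1j}/\rho_{1l}|\geq\frac12$, then $|\rho_{2j}/\rho_{2l}|>2\delta$.
\end{lemma}

\begin{proof}
Up to bounded units the two ratios are $w_j^{a_j}/w_l^{a_l}$ and $w_j^{b_j}/w_l^{b_l}$. The hypothesis gives
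\[
|w_l|^{b_l}\leq\mathrm{const}\cdot|w_j|^{a_jb_l/a_l}\leq\mathrm{const}\cdot|w_j|^{b_j}.\qedhere
\]
\end{proof}

Choose $\delta<1$ so that the lemma holds for $u_1,\dots,u_k$ and for each subsequence of length at least two. Set
\begin{equation}\label{eq:kappa}
\kappa_{1j}=1,\qquad\kappa_{2j}=\delta^j .
\end{equation}
Then $R_1$ and $R_2$ become maps $Y\to\CC^{k-1}$. They vanish on $Y_0$, since each tail there carries a flat section with any given leading coefficient. We will see in Lemma~\ref{lem:support} that $Y_0$ is their common zero locus in $U$. As $\dim Y=2k-2$, the map $(R_1,R_2)$ has a local degree along $Y_0$.

\begin{lemma}\label{lem:test}
This local degree is $C(u_1,\dots,u_k)$.
\end{lemma}

\begin{proof}
Let $W\to Y$ be the affine bundle of pairs $(s_1,s_2)$ satisfying \eqref{eq:kappa}. Then $W\to\fV'_u$ is a morphism between smooth stacks of the same dimension. By Lemma~\ref{lem:R}, the preimage of $\fN'_u$ is $\{R_1=R_2=0\}$. Define a linear form $\phi$ on $A_0(\fN'_u)$ by taking the refined pullback to $W$, and then the degree of the part supported on $Y_0$. By Lemma~\ref{lem:R} again, $\phi(\nu_u)$ is the local degree in question.

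We claim that a comb with two or more of the tails \eqref{eq:kappa} is not a limit of smooth curves with flat sections. Otherwise, in a chart for those tails, there would be smooth solutions of \eqref{eq:c} with $\kappa$ arbitrarily close to \eqref{eq:kappa}. Siblings $j<l$ would satisfy $|\rho_{1j}/\rho_{1l}|\geq\frac12$ and $|\rho_{2j}/\rho_{2l}|\leq2\delta$. This contradicts Lemma~\ref{lem:estimate}.

Now consider $\phi([u'_1,\dots,u'_s])$. Since $Y\to\fP_u$ is smooth, it is a sum over the ordered partitions of $[k]$ into blocks of degrees $u'_1,\dots,u'_s$. By the claim, only partitions into singletons contribute. The restriction $W|_{Y_0}$ is the product of $Y_0$ with one affine space for each tail. On a single tail, $\nabla$ is an isomorphism from the sections with zero leading coefficient onto $H^0(L_i\otimes\omega)$. So the $j$th affine space meets $[u_j]$ transversally in one point, and each partition into singletons contributes $1$. Applying $\phi$ to Lemma~\ref{lem:generate} gives the result.
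\end{proof}

\subsection{The local degree}

Let $A$ and $B$ be the zero schemes of $R_1$ and $R_2$. On the locus $Y^\circ$ of smooth curves they are cut out transversally. By \eqref{eq:flat}, a point of either one outside $Y^\circ$ is a comb with $s\geq2$ tails. Its stratum has codimension at least $s$, and flatness on the tails imposes $k-s$ further independent conditions. Every component of $A$ or $B$ has codimension at most $k-1$. So, as cycles, $A$ and $B$ are the closures of their parts in $Y^\circ$.

We degenerate $B$ one equation at a time. Write $\rho_j=\rho_{2j}$. For $1\leq m\leq k$ let $B_m$ be the closure of
\[
\{\rho_j=\delta\rho_{j+1}\text{ for }m\leq j<k\}\subset Y^\circ .
\]
Thus $B_1=B$ and $B_k=Y$. For $m<k$, take the closure in $Y\times\CC$ of the graph of $\rho_m/\rho_{m+1}$ on $B_{m+1}\cap Y^\circ$, and let $B_m(\lambda)$ be its fibre over $\lambda$. Define the Cartier divisor
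\[
G_m=\sum_{\max S=m}b_S\,\Delta_S .
\]

\begin{lemma}\label{lem:limit}
As cycles, $B_m(\delta)=B_m$ and $B_m(0)=G_m\cdot B_{m+1}$ near $Y_0$.
\end{lemma}

\begin{proof}
In a chart, rescale the $w_j$ by units so that $\rho_j=\prod_{S\ni j}w_S^{b_S}$. The equations of $B_{m+1}$ do not involve the $w_S$ with $S\subset[m]$, so these are free coordinates on $B_{m+1}$.

Take the smallest member of $\cT\cup\{[k]\}$ containing $m$ and some $l>m$. On $B_{m+1}$ the ratio $\rho_l/\rho_{m+1}$ is constant. Moreover $\rho_m/\rho_l=g/g'$, where $g$ is the equation of $G_m$ and $g'$ is a monomial in the $w_S$ with $l\in S$. The monomial $g$ is non-constant and involves only the free coordinates, while $g'$ involves none of them. So the closure of the graph is the divisor $g=\mathrm{const}\cdot\lambda g'$ in $B_{m+1}\times\CC$, and its fibres over $\lambda\neq0$ have no component outside $Y^\circ$. Both statements follow.
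\end{proof}

We shrink $U$ so that Lemma~\ref{lem:limit} holds on it, and we put $B_k(\lambda)=Y$.

\begin{lemma}\label{lem:support}
For $1\leq m\leq k$ and $|\lambda|\leq\delta$, the set $U\cap A\cap G_1\cap\dots\cap G_{m-1}\cap B_m(\lambda)$ lies in $Y_0$.
\end{lemma}

\begin{proof}
Suppose that a point of this set lies outside $Y_0$. Since it lies in $A$, its curve is smooth or has a tail containing at least two pairs. In a chart around the point, the pairs on that component form a member of $\cT\cup\{[k]\}$. A minimal non-singleton member inside it contains siblings $j<l$ with $w_jw_l\neq0$.

In this chart $G_j$ has the equation $w_j^{b_j}$. So the point does not lie on $G_j$, and hence $j\geq m$. The equations of $A$ and $B_m(\lambda)$ now give $\rho_{1j}/\rho_{1l}=1$ and $|\rho_{2j}/\rho_{2l}|\leq\delta$. This contradicts Lemma~\ref{lem:estimate}.
\end{proof}

\begin{proposition}\label{prop:degree}
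The local degree of $(R_1,R_2)$ along $Y_0$ is $\mathsf T(u_1,\dots,u_k)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:support}, the intersection number $A\cdot G_1\cdots G_{m-1}\cdot B_m(\lambda)$ in $U$ is defined, and is constant for $|\lambda|\leq\delta$. Applying Lemma~\ref{lem:limit} for $m=1,\dots,k-1$ gives
\[
A\cdot B=A\cdot G_1\cdots G_{k-1}.
\]

Expand the product of the $G_m$. A non-zero term is a choice of sets $S_m$ with $\max S_m=m$, any two of which are nested or disjoint. Such a choice is the same as a tree $\Gamma$ on $[k]$, rooted at $k$, whose labels increase towards the root. Here $S_m$ consists of $m$ and its descendants. The corresponding term is $\prod_mb_{S_m}\cdot[Y_\Gamma]$, where $Y_\Gamma=\bigcap_m\Delta_{S_m}$.

To compute $A\cdot Y_\Gamma$, forget the $t'_j$ and remember the tangent vectors $\varepsilon_j\partial_t$ at the $t_j$. This identifies a neighbourhood of $Y_0$ with a neighbourhood of the zero section in the sum $\bigoplus_jT_j$ of tangent lines over $\Mbar_{0,k+1}$. Let $n_m$ be the number of children of $m$. Then $Y_\Gamma$ becomes the total space of
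\[
\bigoplus_{n_m>0}T_m\quad\text{over}\quad\prod_{n_m>0}\Mbar_{0,n_m+2}.
\]
Let $\CC^*$ act on each $T_m$ with weight $\zeta/a_m$, for a suitably divisible character $\zeta$. By Lemma~\ref{lem:R}, $R_1$ is homogeneous of weight $\zeta$. By Lemma~\ref{lem:support}, its restriction to $Y_\Gamma$ vanishes only on the zero section. Localisation gives
\[
A\cdot Y_\Gamma=\zeta^{k-1}\prod_{n_m>0}\int_{\Mbar_{0,n_m+2}}\frac1{\zeta/a_m-\psi}=\prod_ma_m^{n_m}.
\]
We conclude that
\[
A\cdot B=\sum_\Gamma\prod_{m<k}a_{\mathrm{parent}(m)}\,b_{S_m}.
\]

Denote this sum by $I([k])$, and define $I(J)$ in the same way for $J\subset[k]$. Deleting the root gives
\[
I([k])=\sum_{\Pi}\ \prod_{J\in\Pi}a_k\,b_J\,I(J),
\]
where $\Pi$ runs over the set partitions of $[k-1]$. By our ordering $\min(a_jb_k,a_kb_j)=a_kb_j$. So deleting the vertex $k$ in \eqref{eq:trees} gives the same recursion for $\mathsf T$. Both sums equal $1$ on singletons.
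\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
By Lemma~\ref{lem:test} and Proposition~\ref{prop:degree} we have $C=\mathsf T$. Apply $\langle\,\cdot\,\rangle_\beta$ to Lemma~\ref{lem:generate} and use Lemma~\ref{lem:split}.
\end{proof}

\section{Consistency}

In this section we prove the following statement, which is vacuous for $r=2$. For $r=\dim X$ it is a case of the main theorem of \cite{GS22}.

\begin{proposition}\label{prop:consistent}
The wall structure $\fD$ is consistent.
\end{proposition}

We first express $N_{\tau,\beta}$ in terms of walls of lower degree. We then compare the result with scattering at a joint.

\subsection{Gluing}

On the interior of $\fL_u$, the leading coefficients $c=(c_1,\dots,c_r)\in\Gm^r$ are well defined modulo the one-parameter subgroup $u$. By \eqref{eq:cone}, the tropicalisation of $c$ is $h$. So a character of $c$ which vanishes on $u$ and on $h(\tau)$ restricts to a unit on the open stratum $V^\circ(\tau)$.

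Let $\tau$ be a type of dimension $r-2$ whose root has $s\geq2$ children. Order the children, and let $\tau_a$ and $u_a$ be the type and degree of the $a$th subtree. Let $|\mathrm{Aut}|$ be the number of permutations of the children which preserve the $\tau_a$. The map
\[
\bigoplus_a(\tau_{a,\ZZ}\oplus\ZZ)\to(\ZZ^r)^s/\ZZ^r,\qquad(g_a,\ell_a)_a\mapsto\big(h(g_a)+\ell_au_a\big)_a
\]
has kernel $\tau_\ZZ$. Let $Q$ be its cokernel, and define
\[
\chi\colon\mathcal M_{0,s+1}\times\prod_aV^\circ(\tau_a)\to Q\otimes\Gm,\qquad\chi=\Big(c^{(a)}\prod_{a'\neq a}(t_a-t_{a'})^{u_{a'}}\Big)_a ,
\]
where $c^{(a)}$ denotes $c$ on the $a$th factor.

\begin{lemma}\label{lem:glue}
As cycles on $\fN_u$,
\[
[V(\tau)]=\frac{|Q_{\mathrm{tors}}|}{|\mathrm{Aut}|}\,\gl_*\big[\,\overline{\chi^{-1}(1)}\,\big].
\]
\end{lemma}

\begin{proof}
We may check this in a chart whose tails are the leaves of $\tau$. For a leaf $j$ of the $a$th subtree, split the product defining $\rho_{ij}$ into the factors inside and outside that subtree. Equation \eqref{eq:c} then becomes
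\[
c=c^{(a)}\,w_a^{u_a}\prod_{a'\neq a}(t_a-t_{a'})^{u_{a'}},
\]
where $w_a$ smooths the $a$th node. Here we have absorbed into the $\kappa_{ij}$ some units which equal $1$ on the stratum.

Let $L$ and $L_a$ be the lattices of \eqref{eq:cone} for the tree and its subtrees. Then $L$ is the kernel of the surjection $\bigoplus_a(L_a\oplus\ZZ)\to(\ZZ^r)^s/\ZZ^r$. The snake lemma gives
\[
0\to L/\tau_\ZZ\to\bigoplus_aL_a/\tau_{a,\ZZ}\to Q\to0 .
\]
The first two terms are the lattices of the torus orbits of $\tau$ and of the $\tau_a$. Hence $V^\circ(\tau)$, with its children ordered, covers $\chi^{-1}(1)$ with degree $|Q_{\mathrm{tors}}|$. Forgetting the order has degree $|\mathrm{Aut}|$.
\end{proof}

Fix a general $\xi=(\xi_1,\dots,\xi_s)\in(\ZZ^r)^s$. Consider a rooted trivalent tree $G$ with leaves $1,\dots,s$, together with types $\tau'_a$ of dimension $r-2$, each with a chosen face of type $\tau_a$. These data give a map
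\[
\Xi\colon\bigoplus_a\tau'_{a,\ZZ}\oplus\ZZ^{E(G)}\to(\ZZ^r)^s/\ZZ^r,\qquad(g,\ell)\mapsto\Big(h(g_a)+\sum_e\ell_eu_e\Big)_a,
\]
where $e$ runs over the path from the leaf $a$ to the root. We call the data a \emph{resolution} of $\tau$ if $\Xi(g,\ell)+\xi=0$ has a real solution with $g_a\in\tau'_a+\RR\tau_a$ and with $\ell_e>0$ on the internal edges. The lengths of the leaf edges may have either sign. Since $\xi$ is general, $\coker\Xi$ is then finite.

\begin{lemma}\label{lem:displace}
We have
\[
N_{\tau,\beta}=\frac1{|\mathrm{Aut}|}\sum_{\text{resolutions}}|\coker\Xi|\sum_{\substack{\beta_1+\dots+\beta_s=\beta\\u(\beta_a)=u_a}}\ \prod_aN_{\tau'_a,\beta_a}.
\]
\end{lemma}

\begin{proof}
We follow the displacement argument of \cite{FS97}. The normalisation of $\Mbar_{0,s+1}\times\prod_aV(\tau_a)$ is toroidal. Its cones $\omega$ are given by a rooted tree $G$ and types $\tau'_a$ with a face $\tau_a$, without restriction on valence or dimension. The tropicalisation $\omega\to Q_\RR$ of $\chi$ is induced by $\Xi$. The torus $(\Gm^r)^s$ acts by rescaling the sections on each factor, and $\chi$ is equivariant.

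Translate $\overline{\chi^{-1}(1)}$ by the one-parameter subgroup $-\xi$ and pass to the limit. The limit has pure codimension $\operatorname{rank}Q$. It meets only those open strata for which the image of $\omega$ contains $-\xi$. As $\xi$ is general, such cones have dimension at least $\operatorname{rank}Q$. So the components of the limit are the strata for which equality holds.

Near the generic point of such a stratum, $\chi$ is an isogeny in the transverse toric coordinates. The multiplicity of the stratum is therefore the index of the image of $\omega_\ZZ$ in $Q/Q_{\mathrm{tors}}$. Multiplying by $|Q_{\mathrm{tors}}|$ gives $|\coker\Xi|$.

Now apply Lemmas~\ref{lem:glue} and~\ref{lem:split}. A stratum contributes only if each of its factors has dimension zero. This means that $G$ is trivalent and that each $\tau'_a$ has dimension $r-2$.
\end{proof}

The multiplicity is an iterated bracket, as in \cite{MR23}. Recall that
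\begin{equation}\label{eq:bracket}
[x^{u_1}\partial_{n_1},\,x^{u_2}\partial_{n_2}]=x^{u_1+u_2}\partial_n,\qquad n=\langle n_1,u_2\rangle n_2-\langle n_2,u_1\rangle n_1 .
\end{equation}

\begin{lemma}\label{lem:bracket}
Suppose that $n_\tau\neq0$. For each resolution, the bracket of the $x^{u_a}\partial_{n_{\tau'_a}}$ along $G$ equals $\pm|\coker\Xi|\,x^u\partial_{n_\tau}$.
\end{lemma}

\begin{proof}
For a lattice map $L\to\ZZ^r$, write $[L]$ for the alternating form obtained by inserting the image of a basis into $\det$. Up to sign, adjoining a vector $v$ gives $[L\oplus\ZZ v]=\iota_v[L]$. If $L\oplus L'\to\ZZ^r$ has finite cokernel of order $e$, then
\[
[L]\wedge[L']=\pm e\,[L\times_{\ZZ^r}L'].
\]
Apply these two rules at each vertex of $G$, starting from the leaves. The orders $e$ multiply to $|\coker\Xi|$. The last fibre product is $\ker\Xi$. It has rank $r-2$, so it equals $\tau_\ZZ$. At each vertex $\langle n_1,u_1\rangle=\langle n_2,u_2\rangle=0$, so $\iota_{u_1+u_2}(n_1\wedge n_2)$ is the covector in \eqref{eq:bracket}.
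\end{proof}

\subsection{Joints}

Work to a fixed order. Subdivide $\sigma$ so that every $h(\tau)$ and every $h(\tau)+\RR_{\geq0}u$, for types of all dimensions, is a union of cones. Let $y$ be an interior point of $\sigma$ lying in the relative interior of a cone of dimension $r-2$, and let $\Lambda$ be the span of that cone. Near $y$ all walls are invariant under $\Lambda$, so we may draw them in the plane $\RR^r/\Lambda$.

A wall through $y$ is \emph{incoming} if $y\in h(\tau)+\RR_{>0}u$, and \emph{outgoing} if $y\in h(\tau)$. An outgoing wall has $u\notin\Lambda$, and appears as the ray in direction $u$. Let $A_\beta$ be the union of the tangent cones at $y$ of the incoming walls of class $\beta$, each labelled by $N_{\tau,\beta}n_\tau$. If $u(\beta)\notin\Lambda$, then $A_\beta$ is supported on the line in direction $u(\beta)$.

\begin{lemma}\label{lem:balanced}
Each $A_\beta$ is balanced: its labels, signed by a loop around the origin, sum to zero.
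\end{lemma}

\begin{proof}
Full lines are balanced. An incoming wall gives a ray exactly when $y$ comes from the interior of a facet $\tau_0$ of $\tau$. In that case $h(\tau_0)$ and $u$ span $\Lambda$. Fix such a type $\tau_0$. For an integral covector $n$ vanishing on $\Lambda$, the character $c^n$ is a rational function on $V(\tau_0)$ with divisor
\[
\sum_{\tau\supset\tau_0}\langle n,h(g_\tau)\rangle\,[V(\tau)],
\]
where $g_\tau$ is the primitive generator of $\tau/\tau_0$. Applying $\langle\,\cdot\,\rangle_\beta$ shows that $\sum_\tau N_{\tau,\beta}\,h(g_\tau)\in\Lambda$. By the definition of $n_\tau$, this is the balancing condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:consistent}]
The interior of $\sigma$ is simply connected, so it suffices to treat a small loop around $y$. By induction on degree, there is at most one choice of outgoing rays which makes the $A_\beta$ consistent. We construct this choice by the perturbation method of \cite{GPS10}, and then compare it with $\fD$.

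Take classes $\beta_1,\dots,\beta_s$. Multiply the labels of $A_{\beta_a}$ by a variable $\eta_a$ with $\eta_a^2=0$, and translate $A_{\beta_a}$ by $\xi_a$. Whenever two walls with disjoint sets of variables cross, add a ray in the direction of the sum of their degrees, labelled by their bracket. Repeat this until no new rays appear. The sign which cancels the commutator is the one for which two walls with positive coefficients give a positive ray. If the sum of the degrees lies in $\Lambda$, then so do both degrees. In that case the bracket vanishes and nothing is added.

As $\xi$ is general, three walls with pairwise disjoint variables never meet. Likewise no wall meets an endpoint of a wall with disjoint variables. Together with Lemma~\ref{lem:balanced}, this shows that the product around each point of the plane is trivial. Hence so is the product around a large loop.

Let $P(\beta_1,\dots,\beta_s)$ be the sum of the labels of the rays with coefficient $\eta_1\cdots\eta_s$. By uniqueness it does not depend on $\xi$. Replacing each $A_\beta$ by a sum of many copies with square-zero coefficients, we find that the consistent outgoing ray of class $\beta$ has label
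\begin{equation}\label{eq:outgoing}
\sum_{s\geq2}\frac1{s!}\sum_{\beta_1+\dots+\beta_s=\beta}P(\beta_1,\dots,\beta_s).
\end{equation}

Now let $u(\beta)\notin\Lambda$, and let $\tau$ be an outgoing type with ordered children. By Lemma~\ref{lem:bracket}, the types $\tau'_a$ in a resolution of $\tau$ are walls. They are incoming at $y$, with tangent cones $h(\tau'_a+\RR\tau_a)+\RR u_a$. A resolution is therefore a trivalent tree whose leaves lie on the translated incoming walls. In other words, it is one of the rays counted by $P$.

Conversely, take such a ray, with tree $G$ and incoming walls $\tau'_a$. Write $y=h(g_a)+\ell_au_a$ with $g_a\in\tau'_a$ and $\ell_a>0$. The tropical maps $g_a$ glue to one with root $y$. Let $\tau$ be its type. By the choice of subdivision $\dim h(\tau)\geq r-2$. On the other hand $\tau_\ZZ\subset\ker\Xi$, and this kernel has rank $r-2$ because $\xi$ is general. So $\tau$ is an outgoing type, and the ray comes from a unique resolution of it.

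By Lemmas~\ref{lem:displace} and~\ref{lem:bracket}, the sum of the labels $N_{\tau,\beta}n_\tau$ of the outgoing walls is therefore \eqref{eq:outgoing}.
\end{proof}

\section{The mirror theorem}

In this section we combine the previous results.

\begin{theorem}\label{thm:mirror}
Suppose that Assumption~\ref{ass} holds and that the $D_i$ are ample. Then $\fD$ is consistent, and $\theta_\gamma=\Phi_j^{-1}\circ\Phi_i$ for every general path $\gamma$ from $\{y_i=0\}$ to $\{y_j=0\}$. This identity determines the $N^{ij}_\beta$. Moreover, $\fD$ is the only consistent wall structure obtained from the initial walls by adding walls $\varrho+\RR_{\geq0}u(\beta)$ for which $\varrho$ meets the interior of $\sigma$.
\end{theorem}

We first evaluate the local invariants, and then rewrite Theorem~\ref{thm:trees} as an identity of automorphisms.

\subsection{Mirror maps}

We use the quantum Lefschetz theorem of \cite{CG07,CCIT09} in the following form. Let $\sum q^\beta J_\beta$ be the small $J$-function of a projective manifold, normalised so that $J_0=1$. Let $H_i$ be nef divisors, of degrees $d_i=H_i\cdot\beta$. Multiply $J_\beta$ by
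\[
\prod_i\prod_{m=1}^{d_i}(H_i+m\hbar),\qquad\text{respectively}\qquad\prod_i\prod_{m=0}^{d_i-1}(\lambda-H_i-m\hbar).
\]
Suppose that the resulting series is $1+O(\hbar^{-2})$. Then it is the small $J$-function twisted by the Euler class of $\bigoplus\cO(H_i)$, respectively by the inverse equivariant Euler class of $\bigoplus\cO(-H_i)$.

\begin{lemma}\label{lem:hyper}
If the $D_i$ are ample, then $S^{12}_\beta=F_\beta/(ab)$, where $a=D_1\cdot\beta$ and $b=D_2\cdot\beta$.
\end{lemma}

\begin{proof}
Let $X'=D_3\cap\dots\cap D_r$. Below, invariants of $X'$ are summed over the classes which map to $\beta$. By functoriality \cite{KKP03}, the second product in \eqref{eq:S} cuts out the virtual class of $X'$.

Apply the first modification on $X$, with $D_3,\dots,D_r$. The term of class $\beta$ has degree $-a-b\leq-2$, so the hypothesis holds. This gives
\[
\langle\psi^{a+b-2}\pt\rangle^{X'}_\beta=F_\beta/(a!\,b!).
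\]
Now apply the second modification on $X'$, with $D_1$ and $D_2$. Each term is $(\lambda-D_1)(\lambda-D_2)$ times a class of degree $-2$, so the hypothesis holds again. Cancel this factor, set $\lambda=0$ and take the coefficient of $\hbar^{-2}$. We obtain
\[
S^{12}_\beta=(a-1)!\,(b-1)!\,\langle\psi^{a+b-2}\pt\rangle^{X'}_\beta.\qedhere
\]
\end{proof}

Write $a_\beta=D_1\cdot\beta$, $b_\beta=D_2\cdot\beta$ and $\mu(\beta)=b_\beta/a_\beta$. By Lemma~\ref{lem:hyper}, the mirror maps \eqref{eq:Phi} satisfy
\begin{equation}\label{eq:PhiS}
\Phi_1(x_1)=x_1\exp\Big(\sum_\beta b_\beta S^{12}_\beta m_\beta\Big),\qquad\Phi_2(x_2)=x_2\exp\Big(\sum_\beta a_\beta S^{12}_\beta m_\beta\Big).
\end{equation}
For two nef components we take \eqref{eq:PhiS} as the definition, summing over the classes with $a_\beta,b_\beta>0$. For each slope $\mu$ put
\[
K_\mu=\exp\Big(\sum_{\mu(\beta)=\mu}N^{12}_\beta\,m_\beta\,\partial_{(b_\beta,-a_\beta,0,\dots,0)}\Big).
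\]

\begin{proposition}\label{prop:factor}
Under Assumption~\ref{ass}, $\Phi_2^{-1}\circ\Phi_1$ is the composite of the $K_\mu$, with slopes increasing from left to right.
\end{proposition}

\begin{proof}
Define series $T_\beta$ recursively by
\[
T_\beta=N^{12}_\beta m_\beta\exp\Big(\sum_{\beta'}\min(a_\beta b_{\beta'},a_{\beta'}b_\beta)\,T_{\beta'}\Big).
\]
Then $T_\beta$ enumerates the trees of Theorem~\ref{thm:trees} with a root of class $\beta$. Degrees add over the vertices of a tree, so
\[
\sum a_\beta S^{12}_\beta m_\beta=\sum a_\beta T_\beta,\qquad\sum b_\beta S^{12}_\beta m_\beta=\sum b_\beta T_\beta .
\]

Work to a fixed order, so that finitely many slopes occur. For $s\in[0,\infty]$ different from these, let $\Psi_s$ be the automorphism which fixes the other variables and satisfies
\[
\Psi_s(x_1)=x_1\exp\Big(\sum_{\mu(\beta)<s}b_\beta T_\beta\Big),\qquad\Psi_s(x_2)=x_2\exp\Big(\sum_{\mu(\beta)>s}a_\beta T_\beta\Big).
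\]
Then $\Psi_0=\Phi_2$ and $\Psi_\infty=\Phi_1$.

Let $\mu^-$ and $\mu^+$ lie just below and just above a slope $\mu$. The minimum in the definition of $T_\beta$ is $a_\beta b_{\beta'}$ if $\mu(\beta')\leq\mu(\beta)$, and is $a_{\beta'}b_\beta$ if $\mu(\beta')\geq\mu(\beta)$. Hence $\Psi_{\mu^-}(N^{12}_\beta m_\beta)=T_\beta$ whenever $\mu(\beta)=\mu$. Evaluating on $x_1$ and $x_2$ gives $\Psi_{\mu^+}=\Psi_{\mu^-}\circ K_\mu$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
Consistency is Proposition~\ref{prop:consistent}.

All degrees are strictly positive. So a tropical map has its root on the boundary of $\sigma$ only if all of its edge lengths vanish. Consequently no wall meets the interior of a facet, and a non-initial wall meets the boundary in dimension at most $r-3$. By consistency we may move a path from $\{y_1=0\}$ to $\{y_2=0\}$ close to a general point of $\{y_1=y_2=0\}$. There it crosses only the walls of type $\tau^{12}$, in order of decreasing slope. Proposition~\ref{prop:factor} gives $\theta_\gamma=\Phi_2^{-1}\circ\Phi_1$, and the same holds for every pair $i,j$.

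In the composite of the $K_\mu$, the number $N^{12}_\beta$ first appears linearly, in the coefficient of $m_\beta$. So the composite determines these numbers by induction on degree, as in \cite{KS06}.

For uniqueness, suppose that two consistent structures of the stated form agree in all degrees less than that of $\beta$. Their difference in class $\beta$ is then balanced at every interior joint, and it consists of non-initial walls tangent to $u(\beta)$. At a joint transverse to $u(\beta)$, such walls lie in a single hyperplane. Hence the difference is constant along a general line in direction $u(\beta)$ within each such hyperplane. Follow this line backwards towards the boundary of $\sigma$. It leaves every non-initial wall before reaching the boundary, so the difference is zero.
\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor:Pn}
Let $X=\PP^n$, and let $D$ have components of degrees $d_1,\dots,d_r$, where $2\leq r\leq n$ and $\sum d_i=n+1$. Then
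\[
N^{ij}_d=-\frac1{d_id_j\,d^2}\,[m^d]\,e^{-d\,g(m)},\qquad\text{where }g(m)=\sum_{l\geq1}\frac{(d_1l)!\cdots(d_rl)!}{(l!)^{n+1}}\,\frac{m^l}{l},
\]
and $[m^d]$ denotes the coefficient of $m^d$.
\end{corollary}

\begin{proof}
We have $\langle\psi^{(n+1)l-2}\pt\rangle_l=(l!)^{-n-1}$, and there is a single slope $\mu$. Put $m=qx_1^{d_1}\cdots x_r^{d_r}$, so that $\Phi_j(m)=me^{g(m)}$. Evaluating $\Phi_i=\Phi_j\circ K_\mu$ on $x_i$ gives
\[
g(m)=d_id_j\sum_dd\,N^{ij}_d\,\big(me^{g(m)}\big)^d .
\]
The formula follows by Lagrange inversion.
\end{proof}

\begin{example}
For a line and a conic in $\PP^2$ we find
\[
S_d=\frac1{2d^2}\binom{2d}d,\qquad N_d=\frac{(-1)^{d-1}}{d^2}.
\]
The numbers $N_d$ agree with the multiple cover contributions \cite{GPS10} of the tangent line to the conic at $z$. They differ from the local invariants in every degree $d\geq2$. For a quadric and a cubic in $\PP^4$ the corner is a K3 surface, and $N_1=2$, $N_2=21/2$, $N_3=2036/9$.
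\end{example}

\begin{example}
Let $r=3$. Take indecomposable classes $\beta,\beta'$ whose sum has no other decomposition. Suppose that their degrees satisfy $u'_1/u_1<u'_2/u_2<u'_3/u_3$. For $\{i,j,l\}=\{1,2,3\}$ we have $N^{ij}_\beta=\epsilon u_l$, where $\epsilon=F_\beta/(u_1u_2u_3)$. Define $\epsilon'$ and $\epsilon''$ likewise for $\beta'$ and $\beta+\beta'$.

The walls $\cone(u,e_3)$ and $\cone(u',e_1)$ cross along the vector
\[
J=u_3u'_1\,(u_1u'_2,\ u_2u'_2,\ u_2u'_3).
\]
They produce a new wall with label $\epsilon\epsilon'\det(J,u+u',\cdot\,)$. Independently, Theorem~\ref{thm:trees} gives
\[
N^{ij}_{\beta+\beta'}=\epsilon''(u_l+u'_l)-\epsilon\epsilon'J_l .
\]
So the corrections to the three local/logarithmic correspondences exactly balance the new wall around the ray $\RR_{\geq0}(u+u')$, as Proposition~\ref{prop:consistent} requires.
\end{example}

\end{document}
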